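\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\suppr}{supp_r}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\T}{\mathcal{T}_n}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Optimal bounds on the support of cocycles of determinantal hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\T$ be the $2$-dimensional determinantal hypertree on $n$ vertices. M\'esz\'aros proved that with high probability, for all odd primes $p$ at once, each nontrivial component of the support of a cocycle in $Z^1(\T,\F_p)$ has at least $c\log n$ vertices. He asked whether this can be improved. We replace $c\log n$ by $n-1$, which is best possible. For $p=2$ and any $\omega\to\infty$, we show that each component is either one of his unicyclic graphs, with at most $\omega$ vertices, or has at least $n-\omega$ vertices. We also determine the number of edges. Simultaneously for all primes $p$, every cocycle outside the span of the coboundaries and the small unicyclic examples has a quasirandom support of density $1-1/p$.
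\end{abstract}

\section{Introduction}

A ($2$-dimensional) hypertree on $[n]=\{1,\dots,n\}$ is a $2$-dimensional simplicial complex $\mathcal{S}$ that contains every edge, has exactly $\binom{n-1}{2}$ triangles, and for which $H_1(\mathcal{S},\mathbb{Z})$ is finite. By a theorem of Kalai~\cite{kalai}, the formula
\begin{equation}\label{measure}
\PP(\T=\mathcal{S})=n^{-\binom{n-2}{2}}|H_1(\mathcal{S},\mathbb{Z})|^2
\end{equation}
defines a probability measure on hypertrees. This measure is determinantal \cite{lyons,lyons2}, and the random complex $\T$, called the determinantal hypertree, is a $2$-dimensional version of the uniform spanning tree of the complete graph.

The group $H_1(\T,\mathbb{Z})$ typically has order $\exp(\Theta(n^2))$, see \cite{KN,Mgrowth}. Kahle and Newman~\cite{KN} predicted a Cohen--Lenstra limit law for its $p$-part. M\'esz\'aros~\cite{M2} disproved this for $p=2$ by exhibiting cocycles supported on pentagons. Jung~\cite{jung} recently proved it for every odd $p$.

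This paper is about the supports of cocycles. For $f\in Z^1(\T,\F_p)$, let $\supp(f)$ be the graph on $[n]$ formed by the edges on which $f$ is nonzero, and let $\suppr(f)$ be the same graph without its isolated vertices. Following \cite{M}, a \emph{nice unicyclic graph} (NUG) is a connected graph with exactly one cycle, where this cycle is odd and, if it is a triangle, its three vertices have degree at least $3$. We write w.h.p.\ for ``with probability tending to $1$ as $n\to\infty$''.

\begin{theorem}[M\'esz\'aros {\cite[Theorem 1]{M}}]\label{old}
For some $c>0$, w.h.p.\ the following holds for all primes $p$ and all $f\in Z^1(\T,\F_p)$. If a component of $\suppr(f)$ has fewer than $c\log n$ vertices, then $p=2$ and this component is a NUG.
\end{theorem}

M\'esz\'aros also showed that each fixed NUG is the support of an $\F_2$-cocycle with probability bounded away from zero \cite[Theorem 2]{M}, and he asked whether the bound $c\log n$ can be improved. Our first result gives the optimal bound. Throughout, $\omega=\omega(n)$ is an arbitrary function tending to infinity.

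\begin{theorem}\label{thm1}
W.h.p.\ both of the following hold.
\begin{enumerate}[(a)]
\item For all odd primes $p$ and all $0\ne f\in Z^1(\T,\F_p)$, the graph $\suppr(f)$ is connected and has at least $n-1$ vertices.
\item For all $f\in Z^1(\T,\F_2)$, each component of $\suppr(f)$ is a NUG with at most $\omega$ vertices, or has at least $n-\omega$ vertices.
\end{enumerate}
\end{theorem}

The bound in (a) cannot be raised to $n$. Every cohomology class has a representative that vanishes on all edges at a given vertex, and $H^1(\T,\F_3)\neq0$ with probability bounded away from zero by~\cite{jung}. In (b), neither occurrence of $\omega$ can be replaced by a constant. For the first one, this is \cite[Theorem 2]{M}. For the second one, apply that theorem to a NUG in which a vertex $v$ is adjacent to $k$ leaves, and add the coboundary of the indicator of $v$. These $k$ leaves become isolated, while $v$ gets degree $n-O(1)$.

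Our second result describes the large supports. Call $f\in Z^1(\T,\F_p)$ \emph{elementary} if
\begin{itemize}
\item $f$ is a coboundary, or
\item $p=2$ and $f$ is cohomologous to a cocycle $g$ such that $\suppr(g)$ has at most $\omega$ vertices and all its components are NUGs.
\end{itemize}

\begin{theorem}\label{thm2}
Let $\eps>0$. W.h.p., for all primes $p$ and all non-elementary $f\in Z^1(\T,\F_p)$, the graph $\suppr(f)$ is connected and has at least $n-1$ vertices, and
\begin{equation}\label{quasi}
\Big|\,|\{(u,v)\in U\times U' : f(u,v)\ne0\}|-\Big(1-\frac1p\Big)|U||U'|\,\Big|\le\eps n^2\quad\text{for all }U,U'\subset[n].
\end{equation}
\end{theorem}

In particular, uniformly over all odd $p$, each cocycle that is not a coboundary is nonzero on $(1-1/p+o(1))\binom n2$ edges.

The closest earlier work is that of Jung. For one fixed odd prime, the estimate \eqref{quasi}, and hence a bound $(1-o(1))n$ in Theorem~\ref{thm1}(a), can be read off from \cite[Lemmas 3.2--3.4]{jung}. Those lemmas sum over all $\F_p$-valued cochains, and their constants depend on $p$. Like Theorem~\ref{old}, our theorems concern all primes at once, and a prime dividing $|H_1(\T,\mathbb{Z})|$ may be exponentially large in $n^2$. They also cover $p=2$. To our knowledge, the exact bound $n-1$ has not appeared even for a fixed prime.

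The proof has three steps. In Section~\ref{secsparse}, we show that cocycles supported on at most $c_0n^2$ edges are elementary. We use a first moment calculation that does not involve the values of the cocycle. In Section~\ref{secdense}, we prove \eqref{quasi}. Here a cocycle modulo a large prime is replaced by a description of bounded size per edge. In Section~\ref{secisolated}, we bound $\dim H^1(\T,\F_p)$ uniformly in $p$, and then exclude two isolated vertices by resampling the leaves of a vertex link.

Several ingredients come from earlier papers. The use of Hadamard's inequality to compare a cochain with its convolution square is due to M\'esz\'aros \cite{Mbounds,Mgraphon}. Lemma~\ref{avoid} and the count in Lemma~\ref{cores} appear in \cite{jung}. That paper also uses a rooted forest estimate for small supports, and character matrices like those in Section~\ref{secspectral}. The observation that a nonzero minor has few prime divisors is a standard way to handle large primes for random matrices \cite{NP,NW}.

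\section{Preliminaries}

We assume that $n$ is large, and we write $N=\binom n2$ and $M=\binom{n-1}2$. Theorems~\ref{thm1} and~\ref{thm2} become stronger when $\omega$ decreases, so we assume that $\omega\le\log\log n$.

We identify a hypertree with its set of triangles, and a graph on $[n]$ with its set of edges. Edges are oriented towards their larger endpoint. A cochain $f$ is viewed both as a linear functional on $1$-chains and as an antisymmetric function on $[n]^2$ with $f(u,u)=0$. We put $\delta f(u,v,w)=f(u,v)+f(v,w)+f(w,u)$. For a set $C$ of triangles, $\deg_C(\tau)$ is the number of triangles of $C$ that contain the edge $\tau$. A triangle \emph{touches} a set of edges if one of its sides is in that set.

Let $J$ be the boundary matrix of the simplex on $[n]$, with rows indexed by edges and columns by triangles. Let $J_1$ be the boundary matrix from edges to vertices. We write $J[A,B]$ for the submatrix with rows $A$ and columns $B$, with $*$ standing for all indices. By \cite{kalai}, we have $JJ^T+J_1^TJ_1=nI$, and every hypertree $\mathcal{S}$ satisfies
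\begin{equation}\label{Hdet}
|H_1(\mathcal{S},\mathbb{Z})|=\Big|\det J\Big[\tbinom{[n-1]}2,\mathcal{S}\Big]\Big|\le3^{N/2}.
\end{equation}
The matrix $K=n^{-1}J^TJ$ is an orthogonal projection of rank $M$, and $\PP(F\subset\T)=\det K[F,F]$ for every set $F$ of triangles, see \cite{lyons,Mlocal}. Its diagonal entries are $3/n$. By the Hadamard--Fischer inequality, $\PP(F\cup F'\subset\T)\le\PP(F\subset\T)(3/n)^{|F'|}$ for disjoint $F$ and $F'$. Hence, for every set $C$ of triangles and every $j>0$,
\begin{equation}\label{tail}
\PP\big(F\subset\T,\ |(\T\setminus F)\cap C|\ge j\big)\le\PP(F\subset\T)\Big(\frac{3e|C|}{nj}\Big)^j.
\end{equation}
For a set $A$ of edges and weights $w_\sigma\ge0$, the Cauchy--Binet formula and Hadamard's inequality give
\begin{equation}\label{CB}
\sum_{|F|=|A|}\det J[A,F]^2\prod_{\sigma\in F}w_\sigma\le\prod_{\tau\in A}\sum_{\sigma\supset\tau}w_\sigma.
\end{equation}

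The factorization in the next proof is the one in \cite[Section 4.2]{jung}.

\begin{lemma}\label{avoid}
Let $S$ be a graph on $[n]$ with maximum degree at most $n/4$. Let $X$ be a set of triangles, and let $Y$ be its complement. Then
\[\PP(\T\cap X=\emptyset)\le e^{8|S|/n}\det\big(n^{-1}J[S,Y]J[S,Y]^T\big)\prod_{\tau\notin S}\Big(1-\frac{\deg_X(\tau)}n\Big).\]
\end{lemma}
\begin{proof}
Let the columns of $V_0$ and $V_1$ be orthonormal bases of $\ker J_1$ and of its orthogonal complement. Then $V_1V_1^T=n^{-1}J_1^TJ_1$. With $A=n^{-1}J[*,Y]J[*,Y]^T$, we have
\[\PP(\T\cap X=\emptyset)=\det(I-K[X,X])=\det(A+V_1V_1^T)=\det(V_0^TAV_0).\]
Let $\Pi$ be the coordinate projection onto the edges outside $S$. The identity
\[A+\Pi V_1V_1^T\Pi=\begin{pmatrix}V_0&\Pi V_1\end{pmatrix}\begin{pmatrix}V_0^TAV_0&0\\0&I\end{pmatrix}\begin{pmatrix}V_0&\Pi V_1\end{pmatrix}^T\]
shows that
\[\det(A+\Pi V_1V_1^T\Pi)=\PP(\T\cap X=\emptyset)\det(V_1^T\Pi V_1)^2.\]
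The nonzero eigenvalues of $I-V_1^T\Pi V_1$ are those of the Laplacian of $S$ divided by $n$. They are at most $1/2$ and their sum is $2|S|/n$, so $\det(V_1^T\Pi V_1)\ge e^{-4|S|/n}$. Now apply the Hadamard--Fischer inequality to $A+\Pi V_1V_1^T\Pi$. Its $S\times S$ block is $A[S,S]$, and its diagonal entry at $\tau\notin S$ is $(\deg_Y(\tau)+2)/n=1-\deg_X(\tau)/n$.
\end{proof}

\begin{lemma}\label{spread}
Let $F$ be a set of $M-k$ triangles, and let $C$ be a set of triangles such that $\deg_C(\tau)\le\eta n$ for all $\tau$. Then
$\PP(F\subset\T\subset F\cup C)\le(3\eta)^k\,\PP(F\subset\T)$.
\end{lemma}
\begin{proof}
Assume that $\PP(F\subset\T)>0$, and condition on this event. Then $\T\setminus F$ is determinantal with kernel $QQ^T$, where the $k$ columns of $Q$ form an orthonormal basis of the vectors in the range of $K$ that vanish on $F$, see \cite[Section 6]{lyons}. The conditional probability in question is $\det(Q[C,*]^TQ[C,*])$. Since $QQ^T\preceq K$, it is at most $\|K[C,C]\|^k$. The absolute values of the entries in any row of $K[C,C]$ add up to at most $3\eta$.
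\end{proof}

The next lemma will replace the union bound over primes.

\begin{lemma}\label{primes}
Let $B,L\subset\mathbb{Z}^d$ consist of vectors of $\ell^1$-norm at most $9$. As $p$ runs over all primes, the set of vectors of $L$ that lie in the span of $B$ modulo $p$ takes at most $1+4d(|L|+1)$ values.
\end{lemma}
\begin{proof}
For $B$, and for each of the families $B\cup\{v\}$ with $v\in L$, fix a nonzero minor of the largest possible size. Its absolute value is at most $9^d$, so it has at most $4d$ prime divisors. If $p$ divides none of these minors, then each family has the same rank over $\F_p$ as over $\mathbb{Q}$.
\end{proof}

For a set $B$ of integer $1$-chains, let $\cl_p(B)$ be the set of triangles whose boundary lies in the span of $B$ modulo $p$. A triangle listed in $B$ stands for its boundary. If the members of $B$ have $\ell^1$-norm at most $9$, then by Lemma~\ref{primes},
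\begin{equation}\label{closures}
|\{\cl_p(B):p\text{ prime}\}|\le n^5.
\end{equation}

\section{Cocycles with few edges}\label{secsparse}

\subsection{Counting forests in the line graph}

For a graph $S$ on $[n]$, let $L_S$ be the symmetric $S\times S$ matrix whose quadratic form at a real cochain $g$ on $S$ is
\[\sum(g(v,u)-g(v,u'))^2.\]
Here the sum is over the unordered pairs $\{vu,vu'\}$ of adjacent edges of $S$.

\begin{lemma}\label{forest}
For any nonnegative integers $b_\tau$ indexed by the edges of the complete graph,
\[\sum_S\Big(\frac{0.15}n\Big)^{|S|}\det\big(L_S+\diag(b_\tau)_{\tau\in S}\big)\le2\exp\Big(\frac1{4n}\sum_\tau b_\tau\Big),\]
where $S$ runs over all graphs on $[n]$.
\end{lemma}
\begin{proof}
Write $L_S+\diag(b_\tau)=BB^T$, where $B$ has a column with two entries $\pm1$ for each edge of the line graph of $S$, and $b_\tau$ copies of the unit vector at each $\tau\in S$. Call the latter columns roots. A set of $|S|$ columns with nonzero determinant forms a spanning subgraph of the line graph, in which each component has as many columns as vertices. So each component is either a tree with one root, which has squared determinant $1$, or a unicyclic graph without a root, which has squared determinant $4$. In the second case, the edges of $S$ that form the cycle do not all share a vertex, since otherwise the columns of the cycle would be dependent.

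Give each possible component in the line graph of the complete graph a weight, namely its squared determinant times $(0.15/n)^j$, where $j$ is its number of vertices. By the Cauchy--Binet formula, the sum in the lemma is at most the exponential of the total weight of all possible components.

The line graph has degrees less than $2n$, and $\frac{0.15}n(1+\frac1{4n})^{2n}\le\frac1{4n}$. By induction on the height, the trees containing a given vertex have total weight at most $1/(4n)$. Thus the rooted trees contribute at most $\sum_\tau b_\tau/(4n)$.

Consider a cycle of length $\ell$ in the line graph whose members do not all share a vertex. It can be listed as $\tau_1,\dots,\tau_\ell$ so that $\tau_\ell$ joins a vertex of $\tau_{\ell-1}$ to a vertex of $\tau_1$. So there are at most $N(2n)^{\ell-2}\cdot4\le(2n)^\ell/2$ such cycles. The unicyclic components therefore contribute at most $\sum_{\ell\ge3}2(2n)^\ell(4n)^{-\ell}=1/2<\log 2$.
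\end{proof}

\subsection{A gap in the number of edges}

\begin{lemma}\label{gap}
There is a constant $c_0>0$ such that w.h.p., for all primes $p$, every cocycle in $Z^1(\T,\F_p)$ supported on at most $c_0n^2$ edges is cohomologous to one supported on at most $\omega$ edges.
\end{lemma}
\begin{proof}
Let $\alpha=1/1000$ and $c_0=\alpha^3/2$. Let $f$ be a cocycle with $|\supp(f)|\le c_0n^2$ that has the smallest support in its cohomology class. We first extract from $f$ some data that do not refer to $p$.

Let $W$ be the set of vertices of degree more than $\alpha n$ in $\supp(f)$, so $k=|W|\le\alpha^2n$. Put $V=[n]\setminus W$ and $v=|V|$. Let $S$ be the subgraph of $\supp(f)$ induced by $V$, and let $m=|S|$. For each $z\in W$, we choose a set $U_z\subset V$ that is a union of level sets of the function $f(z,\cdot)$ on $V$.
\begin{itemize}
\item If $f(z,x)\ne0$ for at most $2v/3$ vertices $x\in V$, let $U_z$ consist of these vertices. We say that $z$ is of the first kind.
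\item Otherwise $z$ is of the second kind. Adding a multiple of the coboundary of the indicator of $z$ cannot shrink the support. So no value of $f(z,\cdot)$ on $[n]\setminus\{z\}$ is more frequent than $0$, and each level set in $V$ has fewer than $v/3+k$ elements. Choose $U_z$ greedily with $0.3v\le|U_z|\le2v/3$.
\end{itemize}
In both cases $\alpha n/2\le|U_z|\le2v/3$. Since $f$ is a cocycle, $\T$ avoids the set $X$ consisting of
\begin{enumerate}[(i)]
\item the triangles inside $V$ with exactly one side in $S$;
\item the triangles $zxy$ with $z\in W$, $x\in U_z$, $y\in V\setminus U_z$ and $xy\notin S$;
\item the triangles $zxy$ with $z$ of the first kind, $x,y\in V\setminus U_z$ and $xy\in S$.
\end{enumerate}
Fix $W$, the kinds, the sets $U_z$ and the graph $S$. These determine $X$. We estimate the factors in Lemma~\ref{avoid} in terms of
\[\Sigma=\frac1n\sum_{z\in W}|U_z|(v-|U_z|)\ge\frac{\alpha kn}7.\]

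\emph{The determinant.} For $\tau\subset V$, let $b_\tau$ count the vertices $z\in W$ that are of the second kind or satisfy $U_z\cap\tau\neq\emptyset$. Put $b_\tau=0$ for the other edges. With $u=|U_z|$, a vertex $z$ of the first kind is counted at most $u(v-u)+u^2/2\le2u(v-u)$ times. A vertex of the second kind is counted at most $v^2/2\le2.4u(v-u)$ times. Hence
\begin{equation}\label{bsum}
\sum_\tau b_\tau\le2.4n\Sigma.
\end{equation}
Let $Y$ be the complement of $X$. An edge $\tau\in S$ lies in at most $b_\tau$ triangles of $Y$ that have a vertex in $W$. Every other triangle of $Y$ touching $S$ has two or three sides in $S$. For those with three sides, we use $(a+b+c)^2\le(a+b)^2+(b+c)^2+(c+a)^2$. Comparing quadratic forms gives
\[J[S,Y]J[S,Y]^T\preceq L_S+\diag(b_\tau)_{\tau\in S}.\]

\emph{The edges inside $V$ that are not in $S$.} Each edge of $S$ lies in at least $v-2\alpha n$ triangles of the form (i), and there are at least $n\Sigma-mk$ triangles of the form (ii). So the sum of $\deg_X(\tau)$ over the edges considered is at least $2m(v-2\alpha n)+n\Sigma-mk$. They contribute a factor of at most $\exp(-(2-7\alpha)m-\Sigma)$.

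\emph{The edges between $W$ and $V$.} Let $z\in W$, let $U$ be $U_z$ or $V\setminus U_z$, and let $x\in U$ have degree $d(x)$ in $S$. By (ii),
\[1-\frac{\deg_X(zx)}n\le\frac{|U|+k+d(x)}n\le\frac{|U|}v\exp\Big(\frac{k+d(x)}{|U|}\Big).\]
Put $\pi(U)=(|U|/v)^{|U|}(1-|U|/v)^{v-|U|}$. The edges from $z$ to $V$ contribute at most $\pi(U_z)\exp(2k+8m/(\alpha n))$. The product of these exponentials over $z\in W$ is at most $\exp(2k^2+8\alpha m)\le\exp(14\alpha\Sigma+8\alpha m)$.

Since $e^{-2+15\alpha+8/n}\le0.14$, Lemma~\ref{avoid} now gives
\begin{equation}\label{certificate}
\PP(\T\cap X=\emptyset)\le\Big(\frac{0.14}n\Big)^m\det\big(L_S+\diag(b_\tau)_{\tau\in S}\big)\,e^{-(1-14\alpha)\Sigma}\prod_{z\in W}\pi(U_z).
\end{equation}
If $W=\emptyset$, then by Lemma~\ref{forest}, the sum of \eqref{certificate} over all $S$ with $m>\omega$ is at most $2(14/15)^\omega$. Now let $k\ge1$. The numbers $b_\tau$ and $\Sigma$ do not depend on $S$. By Lemma~\ref{forest} and \eqref{bsum}, the sum over all $S$ is at most $2e^{-\Sigma/3}\prod_z\pi(U_z)$. We have $\sum_{U\subset V}\pi(U)\le v+1\le n$, and there are at most $(2n)^k$ choices for $W$ and the kinds. So the case $W\neq\emptyset$ contributes at most $2\sum_{k\ge1}(2n^2e^{-\alpha n/21})^k=o(1)$.
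\end{proof}

\begin{lemma}\label{elementary}
W.h.p.\ the following holds for all primes $p$. Every cocycle supported on at most $c_0n^2$ edges is elementary. The elementary cocycles form a subspace of $Z^1(\T,\F_p)$, whose image in $H^1(\T,\F_p)$ has dimension at most $\omega$.
\end{lemma}
\begin{proof}
By Theorem~\ref{old}, a cocycle supported on at most $\omega$ edges is zero if $p$ is odd, and all its components are NUGs if $p=2$. A NUG has as many vertices as edges, so the first claim follows from Lemma~\ref{gap}.

The sum of two cocycles supported on at most $\omega$ edges is cohomologous to a third such cocycle, again by Lemma~\ref{gap}. It is in fact equal to it, because a nonzero coboundary is supported on at least $n-1>3\omega$ edges. So these cocycles form a subspace. Its dimension is at most $\omega$, since a $d$-dimensional space of vectors contains a vector with at least $d$ nonzero coordinates.
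\end{proof}

\section{Cocycles with many edges}\label{secdense}

For an $\F_p$-valued cochain $f$, let $\kappa_\ell(f)$ be the probability that
\[f(v_1,v_2)+f(v_2,v_3)+\dots+f(v_\ell,v_1)=0\]
for independent uniform vertices $v_1,\dots,v_\ell\in[n]$. Most of this section is devoted to the following lemma.

\begin{lemma}\label{key}
Let $0<\eps<1$. W.h.p., $\kappa_4(f)\le\kappa_5(f)+\eps$ for all primes $p$ and all $f\in Z^1(\T,\F_p)$.
\end{lemma}

\subsection{Types and states}

For an edge $\tau=uv$, let $\nu_\tau$ and $\phi_\tau$ be the laws of
\[f(u,w)+f(w,v)\qquad\text{and}\qquad f(u,w)+f(w,w')+f(w',v),\]
where $w,w'\in[n]$ are independent and uniform. We view these laws as functions on $\F_p$, with the standard inner product. Then
\begin{equation}\label{k4k5}
\kappa_4(f)-\kappa_5(f)=\frac1N\sum_\tau\big(\phi_\tau(f(\tau))-\langle\nu_\tau,\phi_\tau\rangle\big)+O(1/n).
\end{equation}

Put $s=\lceil\sqrt n\rceil$ and $\xi=n^{-1/5}$. Given a sequence of $s$ pairs $(w,w')$, let $\hat\nu_\tau$ and $\hat\phi_\tau$ be the corresponding empirical laws. Each $\nu_\tau$ and $\phi_\tau$ has at most $n^2$ atoms. By Hoeffding's inequality and a union bound, we can choose the sequence so that
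\begin{equation}\label{sample}
\|\hat\nu_\tau-\nu_\tau\|_\infty\le\xi\quad\text{and}\quad\|\hat\phi_\tau-\phi_\tau\|_\infty\le\xi\qquad\text{for all }\tau.
\end{equation}
For every $p$ and $f$, fix such a sequence and call it the \emph{sample} of $f$. Let $R$ be the set of vertices occurring in it, and let $E_R$ be the set of edges with an endpoint in $R$. Note that $|E_R|\le2sn$.

Let $L$ be the set of integer chains supported on $E_R$ with $\ell^1$-norm at most $9$. The \emph{type} of $f$ consists of its sample and the set of chains in $L$ on which $f$ vanishes. The prime $p$ is not part of the type. The vanishing set consists of those chains of $L$ that are spanned modulo $p$ by a suitable $B\subset L$ with $|B|\le2sn$. Since $|L|\le n^{18}$, Lemma~\ref{primes} shows that all the primes together give only
\[\exp(O(n^{3/2}\log n))=e^{o(N)}\]
types.

A \emph{route} of the edge $\tau=uv$ is a chain $[u,r]+[r,r']+[r',v]$ with $r,r'\in R$, where $[w,w]=0$. A \emph{label} of $\tau$ is a maximal set of routes of $\tau$ on which $f$ takes the same value. When $f$ is given, we identify a label with this value. The type alone determines
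\begin{itemize}
\item the labels of each edge;
\item the numbers $\hat\nu_\tau(a)$ and $\hat\phi_\tau(a)$ for each label $a$ of $\tau$;
\item for any triangle and any labels of its three sides, whether these labels satisfy the cocycle equation.
\end{itemize}
Note that $\hat\nu_\tau$ and $\hat\phi_\tau$ are supported on the labels of $\tau$.

Given a constant $0<\eta<1$, called the \emph{threshold}, let $\Lambda_\tau$ be the set of labels $a$ with $\hat\nu_\tau(a)+\hat\phi_\tau(a)\ge\eta$. Let $\Omega_\tau=\Lambda_\tau\cup\{\star\}$, so $|\Omega_\tau|\le3/\eta$. The \emph{state} of $f$ is the vector $x\in\prod_\tau\Omega_\tau$ with $x_\tau=f(\tau)$ if $f(\tau)\in\Lambda_\tau$, and $x_\tau=\star$ otherwise. Let $\Gamma=\Gamma_\eta$ be the set of edges with $x_\tau=\star$. By \eqref{sample},
\begin{equation}\label{rare}
\nu_\tau(f(\tau))\le\eta+\xi\quad\text{and}\quad\phi_\tau(f(\tau))\le\eta+\xi\qquad\text{for all }\tau\in\Gamma.
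\end{equation}

For each $\tau\notin\Gamma$, subtract from $\tau$ the lexicographically first route in $x_\tau$. Let $\mathcal{U}=\mathcal{U}_\eta$ be the set of the resulting chains. It is determined by the type and the state, and $f$ vanishes on it. Modulo $\mathcal{U}$, the chain space $\F_p^N$ is spanned by $\Gamma\cup E_R$, so
\begin{equation}\label{quotient}
\dim\big(\F_p^N/\langle\mathcal{U}\rangle\big)\le|\Gamma|+2sn.
\end{equation}

\begin{lemma}\label{excess}
For all $\gamma,\eta_0\in(0,1)$, there is a finite set $\mathcal{E}\subset(0,\eta_0]$ such that w.h.p.\ the following holds. For all primes $p$ and all $f\in Z^1(\T,\F_p)$, there is an $\eta\in\mathcal{E}$ such that at most $|\Gamma_\eta|+\gamma N$ triangles of $\T$ touch $\Gamma_\eta$.
\end{lemma}
\begin{proof}
Let $t=\lceil4/\gamma\rceil$. Choose $\eta_0>\eta_1>\dots>\eta_t>0$ so that
\[\frac{12}{\eta_i}\Big(\frac{12e\eta_{i+1}}\gamma\Big)^{\gamma/2}\le\frac12\qquad\text{for }0\le i<t,\]
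and let $\mathcal{E}=\{\eta_1,\dots,\eta_t\}$. Given $p$ and $f$, there is an $i<t$ with $|\Gamma_{\eta_i}|\le|\Gamma_{\eta_{i+1}}|+\gamma N/4$. Write $\Gamma=\Gamma_{\eta_{i+1}}$ and $\mathcal{U}=\mathcal{U}_{\eta_i}$.

Suppose that more than $|\Gamma|+\gamma N$ triangles of $\T$ touch $\Gamma$. Among them, choose a maximal set $F$ whose boundaries are independent in $\F_p^N/\langle\mathcal{U}\rangle$. By \eqref{quotient}, $|F|\le|\Gamma|+\gamma N/2$. So at least $\gamma N/2$ triangles of $\T\setminus F$ lie in the set $C$ of triangles of $\cl_p(\mathcal{U}\cup F)$ that touch $\Gamma$. Since $\delta f$ vanishes on $C$, \eqref{rare} gives $|C|\le2\eta_{i+1}nN$.

There are at most $e^{o(N)}(3/\eta_i)^N$ choices for $\mathcal{U}$, and at most $2^N$ choices for $\Gamma$. Given $\mathcal{U}$, $\Gamma$ and $F$, there are at most $n^5$ choices for $C$ by \eqref{closures}. Also $\sum_F\PP(F\subset\T)=2^M$. By \eqref{tail}, the probability of the situation above is, for each $i$, at most
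\[e^{o(N)}\Big(\frac{12}{\eta_i}\Big)^N\Big(\frac{12e\eta_{i+1}}\gamma\Big)^{\gamma N/2}\le e^{o(N)}2^{-N}.\qedhere\]
\end{proof}

\subsection{The probability of a state}

Fix a type, a threshold $\eta$ and a state $x$. Each vertex $w$ casts a \emph{vote} in $\Omega_\tau$ on each edge $\tau=uv$. The vote is $a\in\Lambda_\tau$ if $w\notin\tau$, neither $x_{uw}$ nor $x_{wv}$ is $\star$, and these two labels together with $a$ satisfy the cocycle equation. If there is no such $a$, the vote is $\star$. Let $\rho_\tau$ be the law of the vote of a uniform $w\in[n]$. We put $\hat\nu_\tau(\star)=0$ and $h(t)=-t\log t-(1-t)\log(1-t)$.

\begin{lemma}\label{state}
Fix $0<\gamma<1/4$ and $0<\lambda<1$, and define $q_\tau=\rho_\tau+\lambda\hat\nu_\tau+\lambda\eta$ on $\Omega_\tau$. Let $\mathcal{A}$ be the event that at most $|\Gamma|+\gamma N$ triangles of $\T$ touch $\Gamma$, and for some prime $p>n^{1/10}$, some $f\in Z^1(\T,\F_p)$ has the given type and state. Then, uniformly in the type and the state,
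\[\PP(\mathcal{A})\le e^{2h(2\gamma)N+o(N)}\lambda^{-2\gamma N}\prod_\tau q_\tau(x_\tau).\]
\end{lemma}
\begin{proof}
Let $A=\binom{[n-1]}2\cap\Gamma$ and $B=\binom{[n-1]}2\setminus\Gamma$. Take a hypertree $\mathcal{S}\in\mathcal{A}$, with witnesses $p$ and $f$. At most $|A|+2\gamma N$ of its triangles touch $\Gamma$. So the Laplace expansion of the determinant in \eqref{Hdet} along the rows $A$ has at most $e^{h(2\gamma)N}$ nonzero terms. The largest term gives a set $F\subset\mathcal{S}$ of size $|A|$ such that
\begin{equation}\label{laplace}
\PP(\T=\mathcal{S})\le e^{2h(2\gamma)N}n^{-\binom{n-2}2}\det J[A,F]^2\det J[B,\mathcal{S}\setminus F]^2.
\end{equation}
In particular, $\det J[A,F]\neq0$. So every triangle of $F$ touches $\Gamma$, and at most $2\gamma N$ triangles of $\mathcal{S}\setminus F$ touch $\Gamma$.

Since $1\le|\det J[A,F]|\le3^{N/2}$, the corank of $J[A,F]$ modulo $p$ is at most $N/\log p\le10N/\log n$. The chains in $\mathcal{U}$ have coefficient zero on each edge of $A\setminus E_R$. Hence $F$ spans a subspace of $\F_p^N/\langle\mathcal{U}\rangle$ of dimension at least $|A|-10N/\log n-2sn$. By \eqref{quotient}, there is a set $F'\subset\mathcal{S}\setminus F$ with $|F'|\le11N/\log n$ such that
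\[\mathcal{S}\subset C,\qquad\text{where }C=\cl_p(\mathcal{U}\cup F\cup F').\]

We first sum over the hypertrees $\mathcal{S}$ that lead to the same triple $(F,F',C)$. Define weights by
\[w_\sigma=\begin{cases}n&\text{if }\sigma\in F',\\ \lambda&\text{if $\sigma\in C\setminus F'$ and $\sigma$ touches }\Gamma,\\1&\text{if $\sigma\in C\setminus F'$ and $\sigma$ does not touch }\Gamma,\\0&\text{if }\sigma\notin C.\end{cases}\]
The product of the weights on $\mathcal{S}\setminus F$ is at least $n^{|F'|}\lambda^{2\gamma N}$. Let $\tau\in B$. Since $\delta f$ vanishes on $C$, we have $\deg_C(\tau)\le n(\hat\nu_\tau(x_\tau)+\xi)$. For the same reason, at most $n\rho_\tau(x_\tau)$ triangles of $C$ contain $\tau$ without touching $\Gamma$. Therefore,
\[\sum_{\sigma\supset\tau}w_\sigma\le n\big(q_\tau(x_\tau)+\deg_{F'}(\tau)\big)\le nq_\tau(x_\tau)\exp\Big(\frac{\deg_{F'}(\tau)}{\lambda\eta}\Big).\]
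By \eqref{CB}, the sum of $\det J[B,\mathcal{S}\setminus F]^2$ over these hypertrees is at most
\[\big(n^{-1}e^{3/(\lambda\eta)}\big)^{|F'|}\lambda^{-2\gamma N}\prod_{\tau\in B}nq_\tau(x_\tau).\]
Next we sum over $F'$ and $C$. By \eqref{closures}, this replaces the first factor by at most
\[n^5\sum_{j\le11N/\log n}\frac{(n^2e^{3/(\lambda\eta)})^j}{j!}=e^{o(N)}.\]
Finally we sum over $F$. If a triangle of $F$ has a side $\tau\in\Gamma$, then the opposite vertex votes $\star$ on $\tau$, because otherwise $f(\tau)$ would be in $\Lambda_\tau$. Apply \eqref{CB} with weight $1$ on the triangles with this property and weight $0$ on the others. It bounds the sum of $\det J[A,F]^2$ by $\prod_{\tau\in A}n\rho_\tau(\star)\le\prod_{\tau\in A}nq_\tau(x_\tau)$.

Insert these bounds into \eqref{laplace}. The remaining power of $n$ is $n^{n-2}=e^{o(N)}$. Including the factors $q_\tau(x_\tau)$ of the edges at the vertex $n$ costs at most $(\lambda\eta)^{-n}=e^{o(N)}$.
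\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
We will use the following form of Hoeffding's bound. For each edge $\tau$, let $\mu_\tau$ be a probability measure on a finite set, let $\psi_\tau$ be a $[0,1]$-valued function on this set, and let $\tilde\mu_\tau\ge\mu_\tau$ be a measure of total mass at most $1+\beta$. Call a vector $y$ \emph{biased} if
\[\sum_\tau\big(\psi_\tau(y_\tau)-\langle\mu_\tau,\psi_\tau\rangle\big)\ge\eps N/2.\]
By Hoeffding's lemma, the integral of $\exp(\eps(\psi_\tau-\langle\mu_\tau,\psi_\tau\rangle))$ with respect to $\tilde\mu_\tau$ is at most $e^{\eps^2/8}+3\beta$. Hence
\begin{equation}\label{tilt}
\sum_{y\text{ biased}}\prod_\tau\tilde\mu_\tau(y_\tau)\le\exp\big((3\beta-3\eps^2/8)N\big).
\end{equation}

Call $f$ bad if $\kappa_4(f)-\kappa_5(f)>\eps$. First consider the primes $p\le n^{1/10}$. Fix $p$, the sample, and the values of $f$ on $E_R$. There are $e^{o(N)}$ choices, and they determine all the $\hat\nu_\tau$ and $\hat\phi_\tau$. Lemma~\ref{avoid} with $S=\emptyset$ gives
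\[\PP(f\in Z^1(\T,\F_p))\le\prod_\tau\nu_\tau(f(\tau))\le\prod_\tau\big(\hat\nu_\tau(f(\tau))+\xi\big).\]
By \eqref{k4k5} and \eqref{sample}, a bad $f$ is biased for $\mu_\tau=\hat\nu_\tau$ and $\psi_\tau=\hat\phi_\tau$. So \eqref{tilt}, with $\beta=p\xi=o(1)$, shows that the expected number of bad cocycles for these primes tends to zero.

Now consider the primes $p>n^{1/10}$. Let $\lambda=\eps^2/200$ and $\eta_0=\eps/4$. Choose $0<\gamma<1/4$ such that $2h(2\gamma)+2\gamma\log(1/\lambda)\le\eps^2/8$. By Lemma~\ref{excess}, it is enough to fix $\eta\in\mathcal{E}$, and to show that the sum of the bounds in Lemma~\ref{state} over the types and states of bad cochains tends to zero.

For each type and state, choose a second sequence of $s$ vertices such that the empirical laws $\hat\rho_\tau$ of their votes satisfy $\|\hat\rho_\tau-\rho_\tau\|_\infty\le\xi$ for all $\tau$. This is possible by Hoeffding's inequality. The family $(\hat\rho_\tau)$ is determined by the type, the second sequence, and the entries of $x$ on the at most $sn$ edges that meet this sequence. So there are $e^{o(N)}$ choices for the type and the family $(\hat\rho_\tau)$. Fix one of them.

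Let $\psi_\tau=\hat\phi_\tau$ on $\Lambda_\tau$, and let $\psi_\tau(\star)=0$. Let $x$ be the state of a bad $f$. By \eqref{sample}, \eqref{rare}, and the fact that $\rho_\tau\le\nu_\tau$ on $\Lambda_\tau$,
\[\psi_\tau(x_\tau)\ge\phi_\tau(f(\tau))-\eta-\xi\qquad\text{and}\qquad\langle\hat\rho_\tau,\psi_\tau\rangle\le\langle\nu_\tau,\phi_\tau\rangle+2\xi.\]
By \eqref{k4k5}, $x$ is biased for $\mu_\tau=\hat\rho_\tau$. Moreover, $q_\tau$ is bounded by $\tilde\mu_\tau=\hat\rho_\tau+\lambda\hat\nu_\tau+2\lambda\eta$, whose total mass on $\Omega_\tau$ is at most $1+7\lambda$. By \eqref{tilt}, the whole sum is at most
\[\exp\big((\eps^2/8+21\lambda-3\eps^2/8+o(1))N\big)=o(1).\qedhere\]
\end{proof}

\subsection{Quasirandomness}\label{secspectral}

Let $\zeta=e^{2\pi i/p}$. For a cochain $f$ and $j\in\F_p$, let $H_j$ be the $n\times n$ matrix with entries $\zeta^{jf(u,v)}/n$. It is Hermitian, and the squares of its eigenvalues add up to $1$. In particular, $|\tr H_j^3|\le\|H_j\|\le1$. By the orthogonality of characters, $\kappa_\ell(f)=p^{-1}\sum_j\tr H_j^\ell$.

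\begin{lemma}\label{dichotomy}
Let $0<\theta\le1/100$, and assume that $\kappa_4(f)-\kappa_5(f)\le\theta^6$. Then $\kappa_3(f)\ge1-7\theta$ or $p^{-1}\sum_{j\ne0}\|H_j\|\le3\theta$.
\end{lemma}
\begin{proof}
Each matrix $H_j^4-H_j^5$ is positive semidefinite. So the set $D$ of those $j$ for which its trace exceeds $\theta^5$ has at most $\theta p$ elements. For $j\notin D$, every eigenvalue $t$ of $H_j$ satisfies $|t|\le\theta$ or $t\ge1-\theta$. Let $B$ be the set of those $j$ for which $H_j$ has an eigenvalue at least $1-\theta$. Then $0\in B$, and $\|H_j\|\le\theta$ for $j\notin B\cup D$. For $j\in B$, we have $\tr H_j^3\ge(1-\theta)^3-2\theta\ge1-5\theta$.

The quantity $(2-2\tr H_j^3)^{1/2}$ is the $L^2$-norm of $\zeta^{j\delta f}-1$ with respect to the uniform measure on $[n]^3$. Hence it is subadditive in $j$. For $j\in B+B$, this gives $\|H_j\|\ge\tr H_j^3\ge1-20\theta>\theta$. Thus $B+B\subset B\cup D$, and the Cauchy--Davenport theorem yields
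\[\min(p,2|B|-1)\le|B|+\theta p.\]
If $|B|\ge(1-\theta)p$, then $\kappa_3(f)\ge(1-\theta)(1-5\theta)-\theta\ge1-7\theta$. Otherwise $|B\setminus\{0\}|\le\theta p$, and the second alternative holds.
\end{proof}

\begin{lemma}\label{uniform}
Let $\eps>0$. W.h.p., for all primes $p$, every non-elementary $f\in Z^1(\T,\F_p)$ satisfies \eqref{quasi} and $\kappa_3(f)\le1/p+\eps$.
\end{lemma}
\begin{proof}
Let $\theta=\min(\eps/3,c_0/7)$, and apply Lemma~\ref{key} with $\theta^6$ in place of $\eps$. Suppose that $\kappa_3(f)\ge1-7\theta$. Then for some vertex $w$, the cochain $(u,v)\mapsto\delta f(u,v,w)$ is supported on at most $c_0n^2$ edges. It is cohomologous to $f$, so $f$ is elementary by Lemma~\ref{elementary}. By Lemma~\ref{dichotomy}, a non-elementary $f$ therefore satisfies $p^{-1}\sum_{j\neq0}\|H_j\|\le\eps$. This gives the bound on $\kappa_3(f)$. It also gives \eqref{quasi}, since the number of zeros of $f$ on $U\times U'$ is $\frac np\sum_j\mathbf{1}_U^TH_j\mathbf{1}_{U'}$, and the term $j=0$ contributes $|U||U'|/p$.
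\end{proof}

\section{Isolated vertices -- The proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{secisolated}

\subsection{Bounding the dimension of the cohomology}

The next lemma is an analogue of a result of Aronshtam, Linial, \L uczak and Meshulam \cite[Theorem 4.1]{ALLM}. We follow the short count in \cite[proof of Lemma 4.1]{jung}.

\begin{lemma}\label{cores}
There is a constant $c_1>0$ such that w.h.p., for all primes $p$, every nonzero $2$-cycle of $\T$ over $\F_p$ is supported on at least $c_1N$ triangles.
\end{lemma}
\begin{proof}
Call two triangles adjacent if they share an edge. Let $Q$ be a connected component of the support of a nonzero $2$-cycle, and let $m=|Q|$. Each edge covered by $Q$ is covered at least twice, so each vertex of $Q$ lies in at least three triangles of $Q$. Hence $Q$ has at most $m$ vertices. Equality would force $Q$ to be the boundary of a tetrahedron, which a hypertree cannot contain. So $Q$ has fewer than $m$ vertices. The expected number of such $Q\subset\T$ with $m<64$ is $O(1/n)$.

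Let $m\ge64$. The adjacency graph of $Q$ is connected and has minimum degree at least $3$, so it has a spanning tree with at least $m/4$ leaves \cite{KW}. Remove a maximal set of leaves subject to all edges of $Q$ staying covered. Each leaf that is kept has a side lying in no other remaining triangle, and this side belongs to a removed triangle. So at least $j=\lceil m/16\rceil$ leaves were removed.

Thus $Q$ consists of a connected family of $m-j$ triangles, together with $j$ of the at most $(3m)^{3/2}$ triangles spanned by its edges. Encoding the connected family by a plane tree, we see that it can be chosen in at most $n^3(12n)^{m-j-1}$ ways. The expected number of such $Q\subset\T$ is therefore at most
\[n^3(12n)^{m-j-1}\Big(\frac{e(3m)^{3/2}}j\Big)^j\Big(\frac3n\Big)^m\le n^2\big(C(m/n^2)^{1/32}\big)^m\]
for an absolute constant $C$. Choose $c_1$ so that $Cc_1^{1/32}\le1/2$. For $64\le m\le c_1N$, the last bound is $O(m^22^{-m}n^{-2})$, and the sum over $m$ tends to zero.
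\end{proof}

\begin{lemma}\label{rank}
Let $k=\lceil6\log_2n\rceil$. W.h.p., $\dim H^1(\T,\F_p)<k$ for all primes $p$.
\end{lemma}
\begin{proof}
Let $\eta=c_1/12$. For a set $C$ of triangles, let $C^\circ$ consist of those triangles of $C$ whose sides $\tau$ all satisfy $\deg_C(\tau)\le\eta n$. Choose $\beta>0$ with $2(6e\beta/c_1)^{c_1/2}<1$. By \eqref{tail} and a union bound, w.h.p.\ every set of at most $\beta N$ edges is touched by fewer than $c_1N/2$ triangles of $\T$. Assume this, together with the conclusions of Lemma~\ref{elementary}, Lemma~\ref{cores}, and Lemma~\ref{uniform} for $\eps=\beta\eta/5$.

Suppose that $\dim H^1(\T,\F_p)\ge k$, and let $C=\cl_p(\T)$. A uniformly random $f\in Z^1(\T,\F_p)$ is elementary with probability at most $p^{\omega-k}\le\eps$. So the mean of $\kappa_3(f)$ is at most $1/p+2\eps$. On the other hand, $\delta f$ always vanishes on $C$, and it vanishes on any other triple with probability at least $1/p$. So this mean is at least $1/p+3|C|/n^3$. It follows that at most $3|C|/(\eta n)\le\beta N$ edges satisfy $\deg_C(\tau)>\eta n$. Hence $|\T\setminus C^\circ|\le c_1N/2$.

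The Euler characteristic of $\T$ is $1$, so its space of $2$-cycles over $\F_p$ also has dimension at least $k$. Choose $\sigma_1,\dots,\sigma_k\in\T\cap C^\circ$ one by one, so that $\sigma_i$ lies in the support of a $2$-cycle that avoids $\sigma_1,\dots,\sigma_{i-1}$. By Lemma~\ref{cores}, there are at least $c_1N/2$ options at each step. Removing these triangles does not change the span modulo $p$. Thus there are at least $(c_1N/2)^k/k!$ sets $F$ of size $M-k$ such that
\[F\subset\T\subset F\cup\cl_p(F)^\circ\quad\text{for some prime }p.\]
By \eqref{closures} and Lemma~\ref{spread}, the expected number of such sets is at most
\[n^5(3\eta)^k\sum_{|F|=M-k}\PP(F\subset\T)=n^5(3\eta)^k\binom Mk.\]
By Markov's inequality, the probability of having that many is at most $n^5(6\eta/c_1)^k=n^52^{-k}\le1/n$.
\end{proof}

\subsection{Resampling the leaves of a link}

Call a graph on a subset of $[n]$ \emph{thick} if at most $n/100$ of its vertices have degree less than $n/3$.

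\begin{lemma}\label{twins}
W.h.p.\ there is no prime $p$ and $f\in Z^1(\T,\F_p)$ such that $\supp(f)$ is thick and has two isolated vertices.
\end{lemma}
\begin{proof}
Let $\mathcal{D}$ be the event in Lemma~\ref{rank}, and fix two vertices $a\neq b$. It is enough to bound by $e^{-\Omega(n)}$ the probability that $\mathcal{D}$ holds and some cocycle has a thick support in which $a$ and $b$ are isolated.

The link of $b$ is the graph on $[n]\setminus\{b\}$ formed by the edges $xy$ with $bxy\in\T$. By a theorem of Vander Werf \cite[Theorem 1]{werf}, it has the law of the union of a uniform spanning tree and an independent binomial random graph with edge probability $1/n$. In particular, it is connected in every hypertree. Outside an event of probability $e^{-\Omega(n)}$, the tree has at least $n/3$ leaves, and at least a third of them are isolated in the binomial graph. Indeed, both expected proportions tend to $1/e>1/3$, and we can apply the bounded differences inequality to the Pr\"ufer code and Talagrand's inequality to the binomial graph. So with probability $1-e^{-\Omega(n)}$, the link has at least $n/9$ leaves.

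If $x$ is a leaf of the link, then the edge $bx$ lies in exactly one triangle. A \emph{move} at $x$ replaces this triangle by $bxy$, where $y\in[n]\setminus\{b,x\}$ is uniform. The $n-2$ possible outcomes all collapse onto the same complex. So they are hypertrees with isomorphic homology groups, and by \eqref{measure} they have equal probabilities. Their cocycles also have the same restrictions to the edges other than $bx$.

Go through the vertices $x\notin\{a,b\}$ in increasing order, and make a move at $x$ if $x$ is currently a leaf. The resulting hypertree $\T'$ has the same law as $\T$. It satisfies $\mathcal{D}$ if and only if $\T$ does.

Let $\mathcal{G}$ be the family of graphs $\supp(f)-b$, where $p$ is any prime and $f\in Z^1(\T,\F_p)$ is a nonzero cocycle vanishing on all edges at $a$. The moves do not change $\mathcal{G}$. For each $p$, the cocycles that vanish on all edges at $a$ form a space isomorphic to $H^1(\T,\F_p)$. By \eqref{Hdet}, this space is nonzero for at most $N$ primes. In a subspace of $\F_p^N$ of dimension at most $k$, there are at most $(N+1)^k$ different supports, since a zero set is determined by a basis of the coordinate functionals in it. So $|\mathcal{G}|\le\exp(O(\log^2n))$ on the event $\mathcal{D}$.

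If $\T'$ has a cocycle with a thick support in which $a$ and $b$ are isolated, then some thick $G\in\mathcal{G}$ shares no edge with the link of $b$ in $\T'$. Condition on $\T$, assume that its link has at least $n/9$ leaves, and fix a thick $G\in\mathcal{G}$. A move turns at most one leaf into a non-leaf, so at least $n/18-1$ moves are made. At least $n/30$ of them are at vertices of degree at least $n/3$ in $G$. Given the past, each of these moves puts an edge of $G$ into the link with probability at least $1/3$.

The edge $xy$ created by a move at $x$ is never removed later. Indeed, right after the move, there is a path from $x$ to $a$ in the link, and it begins with $xy$. Its inner vertices are not leaves, and no later move is made at $x$ or at $a$. So the whole path survives.

Hence $G$ shares no edge with the final link with probability at most $(2/3)^{n/30}$. A union bound over $\mathcal{G}$ completes the proof.
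\end{proof}

\textbf{Finishing the proof of Theorem~\ref{thm2}:}

We may assume that $\eps\le1/600$. Let $f$ be non-elementary. Lemma~\ref{uniform} gives \eqref{quasi}. Apply it with $U'=[n]$ and with $U$ the set of vertices of degree less than $n/3$ in $\supp(f)$. We get $|U|\le6\eps n$, so $\supp(f)$ is thick. By Lemma~\ref{twins}, $\suppr(f)$ has at least $n-1$ vertices.

Any two sides of a triangle are adjacent, so the restriction of a cocycle to a component of its support is again a cocycle. The elementary cocycles form a subspace by Lemma~\ref{elementary}, so one of these restrictions of $f$ is non-elementary. The corresponding component has at least $n-1$ vertices, and it is therefore the only component of $\suppr(f)$.

\medskip

\textbf{Finishing the proof of Theorem~\ref{thm1}:}

Let $f'$ be the restriction of $f$ to a component of $\suppr(f)$. If $f'$ is non-elementary, this component has at least $n-1$ vertices by Theorem~\ref{thm2}. Otherwise, $f'=g+g'$, where $g'$ is a coboundary, $\suppr(g)$ is a disjoint union of NUGs with at most $\omega$ vertices in total, and $g=0$ if $p$ is odd.

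If $g'=0$, then $p=2$ and the component is a NUG with at most $\omega$ vertices. If $g'\ne0$, then $\supp(g')$ is a complete multipartite graph without isolated vertices. So every isolated vertex of $\supp(f')$ belongs to $\suppr(g)$. In this case, the component has $n$ vertices if $p$ is odd, and at least $n-\omega$ vertices if $p=2$. This proves (b). For odd $p$, every component has at least $n-1$ vertices, which proves (a).

\medskip

\textbf{Open question:}

What are the analogues of Theorems~\ref{thm1} and~\ref{thm2} for determinantal hypertrees of dimension at least $3$?

\end{document}
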